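\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\rO}{\mathrm O}
\newcommand{\tO}{\widetilde{\mathrm O}}
\DeclareMathOperator{\Heg}{Heg}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
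\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{Im}

\title[Irreducible special cycles]{Irreducible special cycles and twisted Heegner cycles on orthogonal Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Ye proved that special cycles and Heegner cycles have the same span on the orthogonal Shimura variety of an even lattice of signature $(2,n)$. They asked whether this span contains all irreducible special cycles. We extend their theorem to the irreducible cycles and answer the question. For every lattice and every codimension $r<n$, the irreducible special cycles have the same span as the Heegner cycles twisted by spinor characters. In general the twists cannot be omitted: we give counterexamples for all $1\le r\le n-3$. When $n$ is large in terms of $r$, we determine exactly the lattices for which they can. For divisors the criterion holds for $n\ge27$ and fails for $n=26$. We also prove that irreducible special cycles of codimension at most $n/2$ span a finite-dimensional subspace of the Chow group at every congruence level.
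\end{abstract}

\maketitle

\section{Introduction}

An orthogonal Shimura variety contains Shimura subvarieties of the same type in every codimension. The modularity theorems of Kudla--Millson \cite{KM90}, Borcherds \cite{Bor99} and Bruinier--Raum \cite{BR15} apply to weighted sums of these subvarieties. In geometry one meets them individually, for instance as irreducible Noether--Lefschetz loci. It is therefore natural to ask what is lost by passing to the sums.

Let $(L,q)$ be an even lattice of signature $(2,n)$, with $V=L\otimes\QQ$, $V_f=V\otimes\mathbb A_f$ and $A_L=L^\vee/L$. Let $K_L\subset\rO(V_f)$ be the group of isometries of $\widehat L$ that are trivial on $A_L$. Its rational elements preserving a fixed component $\cD$ of the period domain form a group $\Gamma_L$, and $X_L=\Gamma_L\backslash\cD$. A tuple $\bx\in V^r$ is \emph{negative} if $q(\bx)=\frac12((x_i,x_j))$ is negative definite. It then cuts out a subdomain $\cD_\bx$ of codimension $r$, whose image in $X_L$ is an \emph{irreducible special cycle}. For $T<0$ and a $\Gamma_L$-invariant Schwartz function $\varphi$ on $V_f^r$, the sum
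\begin{equation}\label{eq:Z}
Z(T,\varphi)=\sum_{\bx\in V^r,\ q(\bx)=T}\varphi(\bx)\,\cD_\bx
\end{equation}
descends to $X_L$. It is a \emph{special cycle} if $\varphi$ is $K_L$-invariant, and a \emph{Heegner cycle} if $\varphi$ is a function on $A_L^r$. The three kinds of cycles span subspaces
\[
\Heg^r(X_L)\subseteq\SC^r(X_L)\subseteq\Irr^r(X_L)\subseteq\CH^r(X_L)_\QQ .
\]
Li and Ye \cite[Theorem~1.2]{LY26} proved that the first inclusion is an equality, and asked the same about the second \cite[Question~1.3]{LY26}.

Call a tuple \emph{saturated} if it is part of a basis of $L^\vee$. A \emph{primitive Heegner cycle} is the sum of the $\cD_\by$ over the saturated $\by$ with a given Gram matrix and a given class in $A_L^r$. The question has a positive answer when these cycles are irreducible. Under splitting hypotheses on $L$, this follows from Eichler's criterion for $r=1$ and was shown by Bruinier--Zuffetti \cite{BZ26} for $r=2$. The best previous result is due to Ludwig \cite{Lud26}, who assumes that every $L_p$ splits $r+1$ hyperbolic planes. Two problems remain.
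\begin{enumerate}[label=\textup{(\Roman*)}]
\item Describe $\Irr^r(X_L)$ for an arbitrary lattice.
\item Decide when $\Irr^r(X_L)=\Heg^r(X_L)$.
\end{enumerate}

\subsection{Span of irreducible special cycles}

Let $\fX_L$ be the group of continuous characters $\chi=\prod_p\chi_p:K_L\to\{\pm1\}$ that are trivial on $\Gamma_L$. They factor through the determinant and the spinor norm. Put $e_2=3$, $e_p=1$ for odd $p$, and $m_\chi=\prod_{\chi_p\ne1}p^{e_p}$. A \emph{$\chi$-twisted Heegner cycle} is a cycle $Z(T,\varphi)$ with
\[
\varphi:(L^\vee/m_\chi L)^r\to\QQ,\qquad \varphi(g\bx)=\chi(g)\varphi(\bx)\quad(g\in K_L).
\]
Write $\Heg^r(X_L,\chi)$ for their span, so that $\Heg^r(X_L,1)=\Heg^r(X_L)$.

In Section~\ref{sec:regular} we define when a prime $p$ is \emph{$r$-regular} for $L$. Put $\ell_p=\dim_{\mathbb F_p}A_L[p]$. The condition
\begin{equation}\label{eq:regular}
\ell_p\le n-2r\qquad\text{or}\qquad q(L)\subseteq p^{e_p}\ZZ
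\end{equation}
implies that $p$ is $r$-regular, and for odd $p$ it is equivalent to regularity.

\begin{theorem}\label{thm:span}
For every even lattice $L$ of signature $(2,n)$ and every $1\le r\le n-1$,
\[
\Irr^r(X_L)=\sum_{\chi\in\fX_L}\Heg^r(X_L,\chi).
\]
The summand of $\chi$ vanishes unless $\chi_p=1$ at every $r$-regular prime. In particular, $\Irr^r(X_L)=\Heg^r(X_L)$ if all primes are $r$-regular. These statements hold before passing to rational equivalence.
\end{theorem}

Ludwig's hypothesis implies $\ell_p\le n-2r$. The second alternative in \eqref{eq:regular} gives access to arbitrary level. We write $L(m)$ for $L$ with the form $mq$.

\begin{corollary}\label{cor:finite}
Let $2\le2r\le n$. If $8|A_L|$ divides $m$, then $\Irr^r(X_{L(m)})=\Heg^r(X_{L(m)})$. For every congruence subgroup $\Gamma\subseteq\rO^+(L)$, the space $\Irr^r(\Gamma\backslash\cD)$ is finite-dimensional.
\end{corollary}

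\subsection{When Heegner cycles suffice}

The question of Li and Ye has a negative answer. Let $U$ be the hyperbolic plane.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For $L=U(4)\oplus U(12)\oplus\langle-24\rangle^{\oplus(n-2)}$, we have $\Irr^r(X_L)\ne\Heg^r(X_L)$ for all $1\le r\le n-3$.
\item Let $L$ be arbitrary, let $1\le s\le r\le n-2-s$, and suppose that $p$ is not $s$-regular. Then $\Irr^r(X_{L(a)})\ne\Heg^r(X_{L(a)})$ for all sufficiently large $a$ prime to $p$.
\end{enumerate}
In both cases the two spaces have different images in cohomology.
\end{theorem}

Taking $s=r$, we see that for $2r\le n-2$ the regularity hypothesis of Theorem~\ref{thm:span} cannot be weakened at any single prime. In large dimension we can decide the question for each individual lattice.

\begin{theorem}\label{thm:criterion}
For every $r\ge1$ there is an integer $n_0(r)$ such that, for every even lattice $L$ of signature $(2,n)$ with $n\ge n_0(r)$, the following are equivalent.
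\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Irr^r(X_L)=\Heg^r(X_L)$.
\item Every nonzero primitive Heegner cycle of codimension $r$ has irreducible support.
\item The groups $\Gamma_L$ and $K_L$ have the same orbits on the finite set $(L^\vee/mL)^r/\{\pm1\}$, where $m=8|A_L|$.
\end{enumerate}
They fail if at least three primes are not $r$-regular. One can take $n_0(1)=27$, and this is optimal: for $r=1$ and $n=26$ there is a lattice satisfying \textup{(a)} but not \textup{(b)}.
\end{theorem}

We do not compute the optimal $n_0(r)$ for $r\ge2$. We also leave open Problem~(II) for $r\ge n-2$, and finite-dimensionality for $2r>n$.

\subsection{Picard groups}

For $n\ge3$ one has $\Pic(X_L)_\QQ=\Irr^1(X_L)$ by \cite[Theorem~1.5]{BLMM17}. Hence we obtain the following.

\begin{corollary}
For $n\ge3$, twisted Heegner divisors generate $\Pic(X_L)_\QQ$. For $n\ge27$, Heegner divisors generate it if and only if every nonzero primitive Heegner divisor has irreducible support.
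\end{corollary}

\begin{remark}
The Hodge class lies in $\Heg^1(X_L)$. So Theorem~\ref{thm:counter} shows that the generation statements in \cite[Theorem~5.1(1) and Corollary~5.9]{LY26} need a hypothesis on $L$: one must allow Schwartz functions that are invariant under $\Gamma_L$ but not under $K_L$. The theorem on Baily--Borel compactifications \cite[Theorem~1.4]{LY26} remains valid. Its proof needs generation only for a lattice $aL\cong L(a^2)$ with $a$ sufficiently divisible, and Corollary~\ref{cor:finite} supplies this.
\end{remark}

\subsection{Idea of the proof}

\begin{itemize}
\item For Theorem~\ref{thm:span}, spinor norms separate the $\Gamma_L$-orbits inside a $K_L$-orbit, as in the classical theory of spinor genera; compare \cite{MM09}. Fourier inversion isolates one orbit, and the saturation argument of \cite{BZ26,LY26} extends to the twisted sums. For $n\le2$, Heegner divisors twisted by genus characters appear in \cite{GKZ87,BY07,BO10}.

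\item For Theorem~\ref{thm:counter}, twisted cycles are orthogonal to Heegner cycles under an intersection pairing. In the spirit of \cite{MR81}, a congruence condition at other primes makes their components disjoint. Their self-intersection is then nonzero.

\item For Theorem~\ref{thm:criterion}, the self-intersection must be controlled uniformly in $L$. We move the twisted Schwartz function to a lattice whose discriminant group has boundedly many generators, and apply the doubling method \cite{Ral84,GPR87}. Bruinier--Funke \cite{BF10} used that method to prove injectivity of the Kudla--Millson lift. A different reduction to short discriminant groups occurs in \cite[\S4]{LY26}.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} treats local spinor norms. Theorems~\ref{thm:span} and~\ref{thm:counter} are proved in Sections~\ref{sec:span} and~\ref{sec:counter}. Section~\ref{sec:aux} constructs the auxiliary lattices, and Section~\ref{sec:criterion} proves Theorem~\ref{thm:criterion}.

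\subsection*{Conventions}
Lattices are even and nondegenerate, and $(x,x)=2q(x)$. Cycles on the quotients $\Gamma\backslash\cD$ are normalized to be compatible with pullback. Pullback is injective on rational Chow groups and on cohomology, so we pass freely to neat subgroups. The Hodge class is denoted by $\lambda$, and $e(z)=e^{2\pi iz}$.

\section{Preliminary}\label{sec:prelim}

\subsection{Spinor norms}

For a quadratic space $W$ over a field $F$ of characteristic zero, let
\[
\nu:\rO(W)\to\{\pm1\}\times F^\times/F^{\times2}
\]
be the homomorphism sending the reflection in $v$ to $(-1,-q(v))$. Write $\rO'(W)$ for its kernel. Suppose $\dim W\ge3$. Then $\nu$ is surjective if $F=\QQ_p$. If $F=\QQ$ and $W$ is indefinite, then $\nu$ is surjective and $\rO'(W)$ is dense in $\rO'(W_f)$ \cite[91:6, 101:8, 104:4]{OM63}.

For a $\ZZ_p$-lattice $N$, put
\[
\tO(N)=\{g\in\rO(N\otimes\QQ_p):(g-1)N^\vee\subseteq N\},\qquad \Sigma(N)=\nu(\tO(N)).
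\]
Thus $K_L=\prod_p\tO(L_p)$. If $N\subseteq N'$, orthogonal projection maps $N'^\vee$ into $N^\vee$, and onto it if $N'/N$ is torsion-free. Hence extension by the identity gives $\tO(N)\subseteq\tO(N')$. If $N=N'\cap\by^\perp$ with $\det q(\by)\neq0$, then $\tO(N)$ is the stabilizer of $\by$ in $\tO(N')$.

We use Kneser's extension theorem \cite[Theorem~1.2.2]{Kit93} in the form given in \cite[Lemma~3.1]{LY26}.

\begin{lemma}\label{lem:kneser}
Two saturated tuples in $N^\vee$ that have the same Gram matrix and are congruent modulo $N$ are equivalent under $\tO(N)$.
\end{lemma}

Let $\Xi_p^0$ be the image of $\{\pm1\}\times\ZZ_p^\times$ in the target of $\nu$. For $c\ge1$, let $\Xi_p^c$ be the image of $\{1\}\times(1+p^c\ZZ_p)$. It is trivial for $c\ge e_p$. Miranda and Morrison \cite{MM09} computed the groups $\Sigma(N)$; we prove the part that we need.

\begin{lemma}\label{lem:sigma}
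Suppose $q(N)\subseteq p^c\ZZ_p$ with $c\ge0$, and let $u$ be the rank of the bilinear form $p^{-c}(\ ,\ )$ on $N/pN$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\Sigma(N)\subseteq\Xi_p^c$, with equality if $u\ge2$.
\item If $p$ is odd and $c=0$, then $|\Sigma(N)|=2^{\min(u,2)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $N=\ZZ_p^t$ and $q(x)={}^txCx$ with $C\equiv0\bmod p^c$. The map $x\mapsto(x,Cx)$ embeds $N$ in $H=\ZZ_p^t\oplus\ZZ_p^t$, with the form $(x,\xi)\mapsto{}^tx\xi$. Isometries of the even unimodular lattice $H$ have unit spinor norm, which gives the inclusion for $c=0$.

Let $c\ge1$ and $g\in\tO(N)$. The vectors $(x,0)$ project into $p^cN^\vee$, so the upper left block $a$ of $g\in\rO(H)$ is congruent to $1$ modulo $p^c$. Therefore $g$ is a product of $\diag(a,{}^ta^{-1})$ and two unipotent isometries, and $\nu(g)=(1,\det a)\in\Xi_p^c$.

If $u\ge2$, then $N$ contains $P(p^c)$ with $P$ binary and unimodular. Identify $P$ with an \'etale quadratic $\ZZ_p$-algebra with its norm form. For a unit $\alpha\equiv1\bmod p^c$, multiplication by $\alpha/\bar\alpha$ lies in $\tO(P(p^c))$ and has spinor norm $\alpha\bar\alpha$. These norms exhaust the units congruent to $1$ modulo $p^c$. For $c=0$ the group also contains a reflection. This proves equality.

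(2) Only $u=1$ remains. Then $\tO(N)$ acts by $\pm1$ on the line $N/N_1$, where $N_1=N\cap pN^\vee$. The reflection in a vector of unit norm acts by $-1$. An element $g$ acting by $1$ satisfies $(g-1)^2N\subseteq pN$. Such elements form a pro-$p$ group, on which $\nu$ is trivial.
\end{proof}

In particular, if $W\subseteq V$ is a nondegenerate subspace of dimension at least three, then
\begin{equation}\label{eq:onto}
\nu(\rO(W_f))=\nu(\rO(V_f)).
\end{equation}
An element of $\Gamma_L$ has positive spinor norm because it preserves $\cD$, and this norm is a unit at every prime. Hence
\begin{equation}\label{eq:Delta}
\nu(\Gamma_L)\subseteq\{(1,1),(-1,1)\}.
\end{equation}
By strong approximation, the closure of $\Gamma_L$ in $K_L$ is the preimage of $\nu(\Gamma_L)$. So $\fX_L$ is the character group of $\nu(K_L)/\nu(\Gamma_L)$.

\subsection{Regular primes}\label{sec:regular}

We call $p$ \emph{$r$-regular} if $\Sigma(N)=\Sigma(L_p)$ for every nondegenerate $N\subset L_p$ such that $L_p/N$ is free of rank $r$.

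\begin{proposition}\label{prop:regular}
Let $1\le r\le n$. Condition \eqref{eq:regular} implies that $p$ is $r$-regular. For odd $p$ the converse holds.
\end{proposition}
\begin{proof}
The bilinear form on $L/pL$ has rank $u=n+2-\ell_p$, and its restriction to a subspace of codimension $r$ has rank at least $u-2r$. The first assertion now follows from Lemma~\ref{lem:sigma}(1).

If $p$ is odd and \eqref{eq:regular} fails, then $1\le u\le2r+1$. There is a subspace of codimension at most $r$ on which the rank is less than $\min(u,2)$. For $u=1$, take the radical. For $u\ge2$, work modulo the radical and take a totally isotropic subspace of dimension $\lceil u/2\rceil-1$ together with one further vector orthogonal to it. Shrink this subspace to codimension $r$ and lift it to a nondegenerate $N$ with $L_p/N$ free. Lemma~\ref{lem:sigma}(2) gives $\Sigma(N)\ne\Sigma(L_p)$.
\end{proof}

\begin{lemma}\label{lem:hensel}
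Let $c\ge1$, and regard a character $\chi_p$ of $\Xi_p^0/\Xi_p^c$ as a character of $\tO(L_p)$. Suppose that it is trivial on the stabilizer of a saturated tuple $\by$ in $L_p^\vee$. If $g\in\tO(L_p)$ and $g\by\equiv\by\bmod p^cL_p$, then $\chi_p(g)=1$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:kneser} to $p^{-c}\by$ and $p^{-c}g\by$ in $L_p(p^c)^\vee=p^{-c}L_p^\vee$. It gives $h\in\tO(L_p(p^c))\subseteq\tO(L_p)$ with $h\by=g\by$. By Lemma~\ref{lem:sigma}, $\nu(h)\in\Xi_p^c$; here rescaling the form does not affect $\nu$ on elements of determinant one. Thus $\chi_p(g)=\chi_p(h^{-1}g)=1$.
\end{proof}

\section{Twisted cycles and cycle spans}\label{sec:span}

In this section $1\le r\le n-1$. We write $K_\by$ for the stabilizer of a tuple $\by$ in $K_L$. Let $\cS^r_\chi$ be the space of Schwartz functions on $V_f^r$ with $\varphi(g\bx)=\chi(g)\varphi(\bx)$ for all $g\in K_L$. They are rational-valued here, and may be complex-valued in later sections.

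\subsection{Global orbits}

\begin{proposition}\label{prop:orbits}
Let $\by\in V^r$ be negative. The group $E_\by=\nu(K_L)/\nu(\Gamma_L)\nu(K_\by)$ is finite, and $g\by\mapsto\nu(g)$ induces a bijection
\[
\Gamma_L\backslash(V^r\cap K_L\by)\longrightarrow E_\by .
\]
\end{proposition}
\begin{proof}
The space $W=\by^\perp$ is indefinite of dimension at least three. Since $L_p\cap W_p$ is unimodular for almost all $p$, Lemma~\ref{lem:sigma} shows that $E_\by$ is finite.

Let $g\in K_L$. By \eqref{eq:onto} there is $h\in\rO(W_f)$ with $gh\in\rO'(V_f)$. Strong approximation gives $gh=g_1\gamma$ with $g_1\in K_L\cap\rO'(V_f)$ and $\gamma\in\rO'(V)$. Then $\gamma\by=g_1^{-1}g\by$ is rational and maps to $\nu(g)$. This proves surjectivity.

The group $\nu(K_\by)$ depends only on $K_L\by$, so for injectivity it suffices to treat the fibre over $1$. Let $\by'=g\by$ lie in this fibre. After modifying $g$ by $\Gamma_L$ and $K_\by$, we may assume $\nu(g)=1$. By Witt's theorem and the surjectivity of $\nu$ on $\rO(W)$, there is $\gamma\in\rO'(V)$ with $\gamma\by=\by'$. Then $\gamma^{-1}g\in\rO'(W_f)$, so $\gamma^{-1}g=\delta h$ with $\delta\in\rO'(W)$ and $h\in K_\by$. The element $\gamma\delta=gh^{-1}$ lies in $\Gamma_L$ and sends $\by$ to $\by'$.
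\end{proof}

For $\chi\in\fX_L$ with $\chi(K_\by)=1$, put
\[
Z(\by,\chi)=\sum_{g\by\,\in\, V^r\cap K_L\by}\chi(g)\,\cD_{g\by}.
\]
This cycle depends only on $\chi$ and the span of $\by$, so we may take $\by$ saturated. Then $Z(\by,1)$ is a primitive Heegner cycle by Lemma~\ref{lem:kneser}. Proposition~\ref{prop:orbits} gives
\begin{equation}\label{eq:fourier}
\sum_{\bx\in\Gamma_L\by}\cD_\bx=\frac1{|E_\by|}\sum_{\chi(K_\by)=1}Z(\by,\chi).
\end{equation}

\subsection{The comparison theorem}

For $\chi=1$, the next statement is the theorem of Li and Ye.

\begin{proposition}\label{prop:compare}
For $\chi\in\fX_L$, the following families span the same space of cycles: the $\chi$-twisted Heegner cycles, the $Z(T,\varphi)$ with $\varphi\in\cS^r_\chi$, and the $Z(\by,\chi)$ with $\chi(K_\by)=1$.
\end{proposition}
\begin{proof}
The first family is contained in the second. Let $\varphi\in\cS_\chi^r$. The tuples $\bx$ contributing to \eqref{eq:Z} lie in finitely many $K_L$-orbits. Each satisfies $\chi(K_\bx)=1$, and its orbit contributes $\varphi(\bx)Z(\bx,\chi)$.

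Now let $\by$ be saturated and negative, with $\chi(K_\by)=1$. By Lemma~\ref{lem:hensel}, the rule $\varphi(g\by)=\chi(g)$ defines a function on the $K_L$-orbit of $\by$ in $(L^\vee/m_\chi L)^r$. Extend it by zero. By Lemma~\ref{lem:kneser}, every saturated tuple with Gram matrix $q(\by)$ in its support lies in $K_L\by$. Every other such tuple is $\by'C$, with $\by'$ saturated and $C$ an integral matrix with $|\det C|>1$. Hence
\begin{equation}\label{eq:triangular}
Z(q(\by),\varphi)=Z(\by,\chi)+\sum_i\pm Z(\by_i,\chi),\qquad |\det q(\by_i)|<|\det q(\by)|,
\end{equation}
with all $\by_i$ saturated. These determinants have bounded denominators. By induction, $Z(\by,\chi)$ is a combination of $\chi$-twisted Heegner cycles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
The left side of \eqref{eq:fourier} is a positive multiple of an arbitrary irreducible special cycle, so Proposition~\ref{prop:compare} gives the equality. If $p$ is $r$-regular and $\chi(K_\by)=1$, then $\chi_p$ is trivial on $\Sigma(L_p\cap\by^\perp)=\Sigma(L_p)$.
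\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
For $L(m)$, the primes dividing $m$ satisfy the second condition in \eqref{eq:regular}, and all other primes satisfy the first. This gives the equality. The space $\Heg^r(X_{L(m)})$ is finite-dimensional, because its generators are Fourier coefficients of a vector-valued Siegel modular form \cite{BR15}. Finally, $\Gamma_{L(m)}$ acts trivially on $L/mL$, so it lies in $\Gamma$ for suitable $m$. Pushforward then maps $\Irr^r(X_{L(m)})$ onto $\Irr^r(\Gamma\backslash\cD)$.
\end{proof}

\section{Intersection numbers and counterexamples}\label{sec:counter}

\subsection{Degrees}

Let $\Gamma$ be neat, and let $\bar\lambda$ be the ample extension of $\lambda$ to the Baily--Borel compactification of $\Gamma\backslash\cD$. For a cycle $Z$ of codimension $j\le n-2$, put
\[
\deg Z=(\overline Z\cdot\bar\lambda^{n-j})/\bar\lambda^n .
\]
The boundary has dimension at most one, so $n-j$ general members of a very ample multiple of $\bar\lambda$ meet in a complete subvariety of $\Gamma\backslash\cD$. Hence $\deg Z$ depends only on the class of $Z$ in $H^{2j}(\Gamma\backslash\cD,\QQ)$. The degree is positive on nonzero effective cycles. It is unchanged by shrinking $\Gamma$, by translation under $\rO'(V)$, and by multiplication by $\lambda$ within the range $j\le n-2$.

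For $T\le0$ of size $j$, define $Z(T,\varphi)$ by \eqref{eq:Z}, summing over tuples that span a negative definite space. Let $[T,\varphi]$ be the cohomology class of $Z(T,\varphi)\cdot(-\lambda)^{j-\operatorname{rk}T}$. The product formula \cite[(3.8)]{Kud04} states that
\begin{equation}\label{eq:product}
[T_1,\varphi_1]\cdot[T_2,\varphi_2]=\sum_{T=\left(\begin{smallmatrix}T_1&*\\ *&T_2\end{smallmatrix}\right)\le0}[T,\varphi_1\otimes\varphi_2].
\end{equation}
The following lemma is a form of the classical equality of representation masses across spinor genera.

\begin{lemma}\label{lem:invariance}
If $j\le n-2$, then $\deg[T,\varphi\circ g]=\deg[T,\varphi]$ for all $g\in\rO(V_f)$.
\end{lemma}
\begin{proof}
Acting by $\GL_j(\QQ)$ and discarding zero entries of the tuples, we may assume $T<0$. We may also assume that $V$ represents $T$. The functional $\varphi\mapsto\deg[T,\varphi]$ is a distribution on $\Omega=\{\bx\in V_f^j:q(\bx)=T\}$. It is invariant under $\rO'(V)$, hence under $\rO'(V_f)$ by density.

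Witt's theorem and Lemma~\ref{lem:kneser} show that $\rO(V_f)$ is transitive on $\Omega$. By \eqref{eq:onto}, so is $\rO'(V_f)$. The distribution is therefore a multiple of the unique $\rO'(V_f)$-invariant measure. The group $\rO(V_f)/\rO'(V_f)$ scales this measure by a positive character, which is trivial because the group has exponent two.
\end{proof}

\begin{proposition}\label{prop:test}
Let $1\ne\chi\in\fX_L$ and $1\le s\le r\le n-2-s$. Suppose that
\[
\deg\bigl([T,\varphi]\cdot[T',\varphi']\bigr)\ne0
\]
for some $T,T'$ and some $\varphi,\varphi'\in\cS_\chi^s$. Then $\Irr^r(X_L)$ and $\Heg^r(X_L)$ have different images in cohomology.
\end{proposition}
\begin{proof}
If $\psi$ is $K_L$-invariant, then $\psi\otimes\varphi'$ transforms by $\chi$. By \eqref{eq:product} and Lemma~\ref{lem:invariance}, the functional $\alpha\mapsto\deg(\alpha\cdot[T',\varphi'])$ vanishes on $\Heg^r(X_L)$. It does not vanish on $[T,\varphi]\lambda^{r-s}$. So it suffices to show that $\lambda\cdot\Irr^j\subseteq\Irr^{j+1}$ for $j<r$.

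By Borcherds' theorem \cite{Bor99}, \cite[Theorem~3.2]{Kud04}, the class $-\lambda$ is the constant term of a modular form of positive weight whose other coefficients are Heegner divisors. A constant modular form of positive weight is zero, so $\lambda$ lies in the span of these divisors. Apply this to the Shimura variety of $\bx^\perp$, for a negative $j$-tuple $\bx$, and push forward.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}

We begin with (2). There are a nontrivial character $\chi_p$ of $\Sigma(L_p)$ and a saturated $s$-tuple $\bz$ in $L_p^\vee$ such that $\chi_p$ is trivial on the stabilizer of $\bz$. By Lemma~\ref{lem:hensel}, the same holds for every tuple congruent to $\bz$ modulo $p^{e_p}L_p$. By weak approximation, one of these tuples is rational and negative. Let $\by$ be a saturated tuple with the same span.

Take $a\ge3$ prime to $p$, with $a^2>4|q(y_i)|$ for all $i$. The $p$-component of $K_{L(a)}$ is $\tO(L_p)$. Elements of $\Gamma_{L(a)}\subseteq\Gamma_L$ are congruent to $1$ modulo $a$, so they have determinant one, and $\nu$ is trivial on them by \eqref{eq:Delta}. Thus $\chi_p$ defines a nontrivial element of $\fX_{L(a)}$.

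Let $\varphi_p$ be the function $g\by\mapsto\chi_p(g)$ on the orbit of $\by$ in $(L_p^\vee/p^{e_p}L_p)^s$, extended by zero. For primes $l\ne p$, let $\varphi_l$ be the characteristic function of $\by+aL_l^s$. Then $\varphi=\bigotimes\varphi_l$ transforms by $\chi_p$ under $K_{L(a)}$, and the rational points of its support lie in $\by+aL^s$.

Suppose that $\bx,\bx'$ are two such points with Gram matrix $T=q(\by)$, which together span a negative definite space. Then $x_i-x_i'\in aL$ and $|q(x_i-x_i')|\le4|q(y_i)|<a^2$, so $\bx=\bx'$. Hence \eqref{eq:product} reduces to
\[
[T,\varphi]^2=(-\lambda)^s\,[T,\varphi^2].
\]
The cycle $Z(T,\varphi^2)$ is effective and nonzero. So this class has nonzero degree, and Proposition~\ref{prop:test} applies to $L(a)$.

For (1), apply this argument to $U\oplus U(3)\oplus\langle-6\rangle^{\oplus(n-2)}$ with $p=3$, $s=1$ and $y=(1,-1)\in U$. Modulo $3$, the form has rank two on this lattice and rank one on $y^\perp$, so $\chi_3$ exists by Lemma~\ref{lem:sigma}(2). Since $q(y)=-1$, we may take $a=4$. \qed

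\section{Auxiliary lattices}\label{sec:aux}

Fix $\chi\in\fX_L$ and a saturated $s$-tuple $\by$ with $\det q(\by)\ne0$ and $\chi(K_\by)=1$. If $\chi_p=1$, put $c_p=0$. Otherwise extend $\chi_p$ to $\Xi_p^0$, and let $c_p\in\{1,2,3\}$ be minimal with $\chi_p(\Xi_p^{c_p})=1$. Set
\[
m=\prod_pp^{c_p},\qquad \Lambda=L+\sum_i\ZZ y_i,\qquad J=\{x\in L:q(x)\in m\ZZ,\ (x,\Lambda)\subseteq m\ZZ\}.
\]
Then $J$ is a lattice with $mL\subseteq J\subseteq mL^\vee$. The group $K_L$ preserves every lattice between $mL$ and $mL^\vee$, and it preserves $\Lambda$. So it acts on $\Lambda/J$.

\subsection{A small quotient}

\begin{lemma}\label{lem:J}
If $g\in K_L$ fixes the class of $\by$ in $(\Lambda/J)^s$, then $\chi(g)=1$.
\end{lemma}
\begin{proof}
Work at a prime $p\mid m$, and put $c=c_p$. For $z\in J_p$ and $w\in L_p$, the element $1+zw$ of the Clifford algebra has norm $\delta=1+(z,w)+q(z)q(w)\in1+p^c\ZZ_p$. Conjugation by it is the isometry
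\[
h_{z,w}(x)=x+\delta^{-1}\Bigl((w,x)\bigl(z+(z,w)z-q(z)w\bigr)-(z,x)\bigl(w+q(w)z\bigr)\Bigr).
\]
It lies in $\tO(L_p)$, and $\nu(h_{z,w})=(1,\delta)\in\Xi_p^c$. For $x\in\Lambda_p$ we have $h_{z,w}(x)\equiv x+(w,x)z\bmod p^cL_p$. In particular, $h_{z,w}$ acts trivially on $J_p/p^cL_p$.

Write $g_py_i=y_i+z_i$ with $z_i\in J_p$. Since $\by$ is saturated, there are $w_i\in L_p$ with $(w_i,y_j)=\delta_{ij}$. The product $h=\prod_ih_{z_i,w_i}$ satisfies $h\by\equiv g_p\by\bmod p^cL_p$. By Lemma~\ref{lem:hensel}, $\chi_p(g_p)=\chi_p(h)=1$.
\end{proof}

\begin{lemma}\label{lem:generators}
The group $\Lambda/J$ can be generated by $3s+6$ elements.
\end{lemma}
\begin{proof}
If $p\nmid m$, then $J_p=L_p$ and $s$ elements suffice at $p$. Let $p\mid m$ and $c=c_p$. Starting from $N_0=L_p\cap\by^\perp$, we construct $N_0\supseteq\dots\supseteq N_c$ with $[N_i:N_{i+1}]\le p$ and $q(N_i)\subseteq p^i\ZZ_p$.

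For $i<c$, the character $\chi_p$ is trivial on $\Sigma(N_i)\subseteq\Sigma(N_0)$ but not on $\Xi_p^i$. By Lemma~\ref{lem:sigma}(1), the form $p^{-i}(\ ,\ )$ has rank at most one on $N_i/pN_i$. For odd $p$, let $N_{i+1}$ be the preimage of its radical. For $p=2$ the form is alternating, hence zero. Then $2^{-i}q\bmod2$ is additive on $N_i$, and we let $N_{i+1}$ be its kernel.

Since $c\le3$, the module $L_p/N_c$ needs at most $s+3$ generators. So does the image of the map $N_c\to\operatorname{Hom}(L_p/N_c,\ZZ/p^c)$ given by the pairing. The kernel of this map lies in $J_p$, because $N_c$ is orthogonal to $\by$. Thus $L_p/J_p$ needs at most $2s+6$ generators, and $\Lambda_p/L_p$ needs at most $s$.
\end{proof}

\subsection{Shortening the discriminant group}

Let $\cS_\chi^{s,+}\subseteq\cS_\chi^s$ be the subspace of functions that are \emph{even}, meaning $\varphi(-\bx)=\varphi(\bx)$.

\begin{proposition}\label{prop:aux}
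Let $1\le s\le n$ and suppose $\cS_\chi^{s,+}\ne0$. There are an integer $m\ge1$ and a full lattice $M\subset V$, even for the form $q/m$, such that its discriminant group $A_M$ for this form can be generated by $6s+15$ elements, and $\cS_\chi^{s,+}$ contains a nonzero function on $A_M^s$.
\end{proposition}
\begin{proof}
Take $0\ne\varphi_0\in\cS_\chi^{s,+}$. The rational points of its support are Zariski dense, so one of them has nonsingular Gram matrix. After composing $\varphi_0$ with an element of $\GL_s(\QQ)$, we may assume that this point is a saturated tuple $\by$. Then $\chi(g)=1$ whenever $g\in K_L$ and $g\by=\pm\by$. Define $m,\Lambda,J$ as above, and put $D=\Lambda/J$.

The rule $\varphi(\pm g\by)=\chi(g)$, extended by zero, defines a function on $D^s$. Indeed, by Lemma~\ref{lem:J} we need only consider $g$ with $g\by\equiv-\by\bmod J$. In that case $2\by\in L^s$, so Lemma~\ref{lem:kneser} gives $g_0\in K_L$ with $g_0\by=-\by$. Hence $\chi(g)=\chi(g_0)=1$.

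Choose $M\supseteq J$ maximal subject to
\[
q(M)\subseteq m\ZZ,\qquad(M,\Lambda)\subseteq m\ZZ,\qquad M\cap\Lambda=J.
\]
Then $M\subseteq mL^\vee$, so $M$ is $K_L$-stable, and $D$ embeds equivariantly in $A_M$. Extending $\varphi$ by zero gives the required function.

Put $b=3s+6$, and suppose that $\dim A_M[p]\ge2b+4$ for some $p$. By Lemma~\ref{lem:generators}, the space $A_M[p]\cap D^\perp$ has dimension at least $b+4$. It therefore contains a four-dimensional subspace meeting $D$ trivially. On a subspace of dimension at least three in it, the discriminant form takes values in $p^{-1}\ZZ/\ZZ$; the loss of a dimension is needed only for $p=2$. So there is a nonzero isotropic element $x$ with $x\perp D$ and $\langle x\rangle\cap D=0$. Adjoining $x$ to $M$ contradicts maximality.
\end{proof}

\section{The criterion in large dimension}\label{sec:criterion}

\subsection{The Weil representation}

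Put $k=1+n/2$, and let $M\subset V$ be a full even lattice. Let $\Mp_{2s}(\QQ)$ be the group of elements $\gamma\in\Sp_{2s}(\QQ)$ together with a holomorphic square root $j(\gamma,\tau)$ of $\det(c\tau+d)$ on the Siegel space $\HH_s$. It acts on Schwartz functions on $V_f^s$ by the Weil representation $\omega$. We use the following standard properties.
\begin{itemize}
\item The action commutes with $\rO(V_f)$ and preserves the $L^2$-product $\langle\ ,\ \rangle$.
\item Translation by $b$ acts by $e(\tr bq(\bx))$. The element $\diag(a,{}^ta^{-1})$ acts by the unitary dilation attached to $\bx\mapsto\bx a$, up to a scalar of modulus one.
\item A lift $z$ of $\pm1$ acts on even functions by $j(z,\tau)^{2k}$.
\item The group $\Mp_{2s}(\ZZ)$ preserves $\CC[A_M^s]$ and acts on it through a finite quotient.
\end{itemize}

Let $R\subseteq\CC[A_M^s]$ be a nonzero $\Mp_{2s}(\ZZ)$-stable space of even functions, and let $\pr$ be the orthogonal projection onto $R$. A \emph{cusp form on $R$} is a function $F(\tau,\varphi)$, holomorphic in $\tau\in\HH_s$ and linear in $\varphi\in R$, such that $F(\gamma\tau,\omega(\gamma)\varphi)=j(\gamma,\tau)^{2k}F(\tau,\varphi)$ for $\gamma\in\Mp_{2s}(\ZZ)$ and
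\[
\|F\|=\sup_{\tau,\ \|\varphi\|=1}\det(\im\tau)^{k/2}|F(\tau,\varphi)|<\infty .
\]

Put $B(\tau,\tau')=\det\bigl((\tau-\bar\tau')/2i\bigr)^{-k}$, and let $d\mu$ be the invariant measure on $\HH_s$. We recall two results of Godement, valid for $k>2s$ \cite[\S6]{Kli90}. First, for fixed $\tau'$, the sum $\sum_{\beta\in\Sp_{2s}(\ZZ)}\det(\im\beta\tau)^{k/2}|B(\beta\tau,\tau')|$ converges and is bounded in $\tau$. Second, if $f$ is holomorphic and $\det(\im\tau)^{k/2}|f|$ is bounded, then
\begin{equation}\label{eq:reproducing}
\int_{\HH_s}B(\tau,\tau')f(\tau')\det(\im\tau')^k\,d\mu(\tau')=C f(\tau),
\end{equation}
with absolute convergence and a constant $C\ne0$ depending only on $k$ and $s$.

\begin{lemma}\label{lem:cusp}
There is a number $k_0(s)$, independent of $M$ and $R$, such that $R$ carries a nonzero cusp form whenever $k>k_0(s)$. One can take $k_0(1)=14$.
\end{lemma}
\begin{proof}
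Fix $\tau_0\in\HH_s$ with stabilizer $\{\pm1\}$ in $\Sp_{2s}(\ZZ)$, and a unit vector $\varphi_0\in R$. For $k>2s$, the series
\[
F(\tau,\varphi)=\sum_{\beta\in\Sp_{2s}(\ZZ)/\pm1}j(\beta,\tau)^{-2k}B(\beta\tau,\tau_0)\langle\omega(\beta)\varphi,\varphi_0\rangle
\]
is a cusp form. At $(\tau_0,\varphi_0)$, the ratio of the term of $\beta\ne\pm1$ to the term of $1$ has modulus at most $\epsilon_\beta^k$, where
\[
\epsilon_\beta=\frac{\det(\im\beta\tau_0)^{1/2}\det(\im\tau_0)^{1/2}}{|\det((\beta\tau_0-\bar\tau_0)/2i)|}<1 .
\]
By dominated convergence, $\sum_{\beta\ne\pm1}\epsilon_\beta^k<1$ for large $k$. Then $F\ne0$.

For $s=1$ and $k>2$, the Riemann--Roch formula \cite{Bor99,Bru02} gives the dimension of the space of cusp forms as
\[
d+\frac{dk}{12}-\alpha_2-\alpha_3-\alpha_\infty,\qquad d=\dim R .
\]
Here $\alpha_2$, $\alpha_3$ and $\alpha_\infty$ are sums of $d$ local exponents lying in $\{0,\frac12\}$, $\{0,\frac13,\frac23\}$ and $(0,1]$, respectively. The dimension is therefore at least $d(k-14)/12$.
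\end{proof}

Every $\gamma\in\Sp_{2s}(\QQ)$ lies in the $\Sp_{2s}(\ZZ)$-double coset of some $\diag(a,a^{-1})$, where $a$ is diagonal with positive integer entries. Put $d(\gamma)=\det a$ and
\[
\zeta_s(t)=\sum_{\gamma\in\Sp_{2s}(\ZZ)\backslash\Sp_{2s}(\QQ)}d(\gamma)^{-t}.
\]
A coset with $d(\gamma)=d$ is determined by the sublattice $d\gamma^{-1}\ZZ^{2s}\subseteq\ZZ^{2s}$, which has index $d^{2s}$. The number of such cosets thus grows polynomially in $d$, and $\zeta_s(t)\to1$ as $t\to\infty$. For $s=1$ the number is $d^2\prod_{p\mid d}(1+p^{-1})$, so
\begin{equation}\label{eq:zeta}
\zeta_1(4)=\frac{\zeta(2)\zeta(3)}{\zeta(6)}=1.94\ldots<2 .
\end{equation}

\begin{lemma}\label{lem:decay}
If $A_M$ can be generated by $n+2-u$ elements, then $\|\pr\omega(\gamma)\varphi\|\le d(\gamma)^{-u/2}\|\varphi\|$ for all $\varphi\in R$.
\end{lemma}
\begin{proof}
We may assume $\gamma=\diag(a,a^{-1})$, and it suffices to bound the compression of $\omega(\gamma)$ to $\CC[A_M^s]$. This operator is a tensor product over the primes. Write $M_p=M'\oplus M''$ with $M''$ unimodular of rank $u_p\ge u$. The local functions have the form $\psi\otimes\mathbf 1_{M''^s}$. On the first factor the compression has norm at most one. On the second it is a scalar of modulus $|\det a|_p^{u_p/2}$. Now take the product over $p$.
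\end{proof}

\subsection{Nonvanishing of twisted classes}

Choose $n_0(r)>4r$ such that, for all $n\ge n_0(r)$ and $1\le s\le r$,
\begin{equation}\label{eq:n0}
1+\frac n2>k_0(s),\qquad \zeta_s\Bigl(\frac{n-6s-13}2\Bigr)<2 .
\end{equation}
By Lemma~\ref{lem:cusp} and \eqref{eq:zeta}, we may take $n_0(1)=27$.

\begin{proposition}\label{prop:nonvanishing}
Let $n\ge n_0(r)$, and suppose that $\cS_\chi^{r,+}\ne0$ for some $1\ne\chi\in\fX_L$. Then $\Irr^r(X_L)\ne\Heg^r(X_L)$.
\end{proposition}
\begin{proof}
Let $s\le r$ be minimal with $\cS_\chi^{s,+}\ne0$. Since $\chi\ne1$, we have $s\ge1$. Take $m$ and $M$ from Proposition~\ref{prop:aux}, and use the form $q/m$ on $V$ from now on. This only reindexes the cycles. The space $R=\CC[A_M^s]\cap\cS_\chi^{s,+}$ is nonzero and $\Mp_{2s}(\ZZ)$-stable. By Proposition~\ref{prop:test}, it suffices to show that the kernel
\[
\mathcal K(\tau,\varphi;\tau',\varphi')=\sum_{T,T'\le0}\deg\bigl([T,\varphi]\cdot[T',\overline{\varphi'}]\bigr)\,e\bigl(\tr(-T\tau+T'\bar\tau')\bigr),\qquad\varphi,\varphi'\in R,
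\]
does not vanish identically.

Since $2s\le n-2$, Kudla's volume formula \cite[Theorem~4.1]{Kud04} identifies the generating series of the volumes of special cycles in genus $2s$ with a Siegel Eisenstein series. Volumes are degrees \cite{Mum77}, and by Lemma~\ref{lem:invariance} the normalized degree is the same on all components of the adelic Shimura variety. The formula therefore reads
\[
\sum_{T\le0}\deg[T,\Phi]\,e(-\tr T\sigma)=\sum_{\gamma\in P(\QQ)\backslash\Sp_{4s}(\QQ)}j(\gamma,\sigma)^{-2k}\,(\omega(\gamma)\Phi)(0),\qquad\sigma\in\HH_{2s}.
\]
Here $P$ is the Siegel parabolic, and the right side converges absolutely because $k>2s+1$. By \eqref{eq:product}, we obtain $\mathcal K$ by taking $\sigma=\diag(\tau,-\bar\tau')$ and $\Phi=\varphi\otimes\overline{\varphi'}$.

We now use the orbit decomposition of the doubling method \cite{Ral84,GPR87}. The orbits of $\Sp_{2s}(\QQ)\times\Sp_{2s}(\QQ)$ on $P(\QQ)\backslash\Sp_{4s}(\QQ)$ have representatives $\delta_0,\dots,\delta_s$ such that, up to a nonzero constant,
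\[
(\omega(\delta_i)(\psi_1\otimes\psi_2))(0)=\int_{V_f^i}\psi_1(\bx,0)\,\psi_2(\bx,0)\,d\bx .
\]
The first factor $\Sp_{2s}(\QQ)$ acts simply transitively on the orbit of $\delta_s$, and $j(\delta_s,\diag(\tau_1,\tau_2))^2=\pm\det(\tau_1+\tau_2)$. For $i<s$ and any $\gamma$, the function $(\omega(\gamma)\varphi)(\,\cdot\,,0)$ lies in $\cS_\chi^{i,+}$, which is zero by the minimality of $s$. Only the orbit of $\delta_s$ contributes, and so
\[
\mathcal K(\tau,\varphi;\tau',\varphi')=C'\sum_{\gamma\in\Sp_{2s}(\QQ)}j(\gamma,\tau)^{-2k}B(\gamma\tau,\tau')\,\langle\omega(\gamma)\varphi,\varphi'\rangle,\qquad C'\ne0 .
\]

Let $F\ne0$ be a cusp form on $R$, given by Lemma~\ref{lem:cusp}. Multiply $\mathcal K$ by $F(\tau',\varphi')\det(\im\tau')^k$, sum over an orthonormal basis $\varphi'$ of $R$, and integrate over $\Sp_{2s}(\ZZ)\backslash\HH_s$. Unfolding and applying \eqref{eq:reproducing}, we get a nonzero multiple of
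\[
F^\sharp(\tau,\varphi)=\sum_{\gamma\in\Sp_{2s}(\ZZ)\backslash\Sp_{2s}(\QQ)}j(\gamma,\tau)^{-2k}F\bigl(\gamma\tau,\pr\omega(\gamma)\varphi\bigr).
\]
Lemma~\ref{lem:decay} applies with $u=n-6s-13$. It bounds the norm of the term of $\gamma$ by $d(\gamma)^{-u/2}\|F\|$, and it also justifies the unfolding. The term of $\gamma=1$ is $F$. Hence \eqref{eq:n0} gives
\[
\|F^\sharp-F\|\le\bigl(\zeta_s(u/2)-1\bigr)\|F\|<\|F\| .
\]
Thus $F^\sharp\ne0$, and so $\mathcal K\ne0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Every irreducible special cycle lies in the support of a primitive Heegner cycle, and primitive Heegner cycles lie in the Heegner span. So (b) implies (a).

Suppose that (b) fails. By \eqref{eq:fourier}, some cycle $Z(\by,\chi)$ with $\chi\ne1$ is nonzero. By Proposition~\ref{prop:compare}, so is some $\chi$-twisted Heegner cycle $Z(T,\varphi)$. This cycle depends only on the even part of $\varphi$, which is therefore nonzero. The primes not dividing $|A_L|$ are $r$-regular, so $m_\chi$ divides $8|A_L|$. We obtain a function on the set in (c) that is invariant under $\Gamma_L$ but not under $K_L$. Thus (c) implies (b).

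The group $K_L$ acts on the $\Gamma_L$-invariant functions on that set through the abelian group $\nu(K_L)/\nu(\Gamma_L)$. If (c) fails, a nontrivial character $\chi$ occurs, and $\cS_\chi^{r,+}\ne0$. By Proposition~\ref{prop:nonvanishing}, (a) fails.

Suppose next that $p_1,p_2,p_3$ are distinct primes that are not $r$-regular. At each $p_i$, Lemma~\ref{lem:hensel} gives a nonzero local function transforming by a character $\chi_i\ne1$ of $\Sigma(L_{p_i})$. We may take it even or odd. For $I\subseteq\{1,2,3\}$, take the product of these functions over $i\in I$ and of $\mathbf1_{L_p^r}$ over all other primes. Require that this product be even and that $\prod_{i\in I}\chi_i$ be trivial on $\Gamma_L$. By \eqref{eq:Delta}, these are at most two linear conditions on $I\in\mathbb F_2^3$. So a nonempty $I$ satisfies both, and Proposition~\ref{prop:nonvanishing} applies.

The optimality of $n_0(1)=27$ follows from the next proposition. \qed

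\subsection{An example in dimension 26}

The following construction adds a definite summand to the lattice of a Hilbert modular surface; compare \cite{BY07}.

\begin{proposition}
Let $L=U\oplus P\oplus E_8(-5)^{\oplus3}$, where $P=\ZZ^2$ has the form $x^2+xy-y^2$. Then $\Irr^1(X_L)=\Heg^1(X_L)$, but some primitive Heegner divisor has reducible support.
\end{proposition}
\begin{proof}
The signature is $(2,26)$, and $A_L\cong(\ZZ/5)^{25}$. Put $J=5L^\vee$. Then $J/5L$ is the radical of $L/5L$, and $L/J$ is a nondegenerate quadratic space of dimension three over $\mathbb F_5$. All primes other than $5$ are $1$-regular, and $\Gamma_L$ contains a reflection. So the only nontrivial character that can contribute in Theorem~\ref{thm:span} is the Legendre symbol $\chi$ of the $5$-adic spinor norm.

Take $y=(1,-5)\in U$. On $L_5\cap y^\perp$ the form has rank one modulo $5$ and represents $-1$. By Lemma~\ref{lem:sigma}(2), the group $\Sigma(L_5\cap y^\perp)$ is generated by $(-1,1)$. Thus $\chi(K_y)=1$ and $|E_y|=2$. The isometry $-1_U\in K_L$ sends $y$ to $-y$ and has spinor norm $-1$, which is a square in $\QQ_5$. Both orbits in Proposition~\ref{prop:orbits} are therefore stable under $\pm1$, and $Z(y,1)$ has two components.

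It remains to show that $Z(x,\chi)$ is zero in $\CH^1(X_L)_\QQ$ for every saturated negative vector $x$ with $\chi(K_x)=1$. By Lemma~\ref{lem:sigma}, the form on $L_5\cap x^\perp$ has rank at most one modulo $5$. So the hyperplane of $L/5L$ defined by $x$ contains the radical, which means that $x\in L$. Lemma~\ref{lem:J} now applies with $m=5$, $\Lambda=L$ and the present $J$. It gives a function $\varphi\in\cS_\chi^1$ on $L/J$ with $\varphi(x)=1$. This function satisfies \eqref{eq:triangular}, by the same argument as before. By induction, it suffices to show that all classes $Z(t,\varphi)$ vanish.

For the form $q/5$, the lattice $J$ is even with discriminant group $L/J$. Let $R$ be the space of functions on $L/J$ that transform by $\chi$. The zero vector and each anisotropic vector are fixed by reflections of both unit spinor norms, and these reflections lift to $\tO(L_5)$. Hence $R$ is supported on the nonzero isotropic vectors. It follows that $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts trivially on $R$. Its conjugates generate $\SL_2(\ZZ)$, so the whole group acts trivially.

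By Borcherds' theorem \cite{Bor99}, the series $\sum_{t<0}Z(t,\varphi)\,e(-t\tau/5)$ is then a cusp form of weight $14$ for $\SL_2(\ZZ)$ with values in $\CH^1(X_L)_\CC$. Every such cusp form is zero.
\end{proof}

\end{document}
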